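\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Sym}{\operatorname{Sym}}
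\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\mathrm{ev}}
\numberwithin{equation}{section}

\begin{document}

\title{H-Unitality with Coefficients for Smooth Groupoid Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Francis proved that the smooth convolution algebra of a Lie groupoid is H-unital, as are its infinite order vanishing ideals. We show that the algebraic and completed bar complexes of these algebras have the same homology with coefficients in any LF module. The proof uses a Dixmier-Malliavin factorization with two terms, the least possible number. We then determine exactly when the same holds, over $\Q$, for Hochschild complexes with coefficients in all LF bimodules: the anchor must satisfy a \L ojasiewicz inequality. For the full convolution algebra, this means that no orbit has dimension zero. Under this condition, discrete Hochschild and cyclic homology over $\Q$ coincide with their continuous versions, and we obtain a formula for discrete Hochschild homology over $\C$.
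\end{abstract}

\section{Introduction}

Let $A$ be an associative $\C$-algebra, with or without unit, and let $M$ be an $A$-bimodule. For a subfield $\Bbbk\subseteq\C$, the \emph{Hochschild complex} $C(A/\Bbbk;M)$ consists of the algebraic tensor products $M\otimes_\Bbbk A^{\otimes_\Bbbk n}$, $n\geq0$, with differential
\[
d(a_0\otimes\cdots\otimes a_n)=\sum_{i=0}^{n-1}(-1)^i a_0\otimes\cdots\otimes a_ia_{i+1}\otimes\cdots\otimes a_n+(-1)^na_na_0\otimes\cdots\otimes a_{n-1}.
\]
We regard a one-sided module as a bimodule whose other action is zero. For a left module we then get, up to sign, the \emph{bar complex} $(A^{\otimes n}\otimes M,d')$. The algebra $A$ is \emph{H-unital} if the bar complex of the left module $A$ is acyclic. Wodzicki \cite{Wod} showed that this is equivalent to excision in Hochschild and cyclic homology.

Let $G\rightrightarrows B$ be a Lie groupoid with a smooth Haar system. The arrow space may be non-Hausdorff. For a closed, invariant set $Z\subseteq B$, let $J_Z^\infty$ be the ideal of the convolution algebra $C_c^\infty(G)$ formed by the functions vanishing to infinite order over $Z$. In particular, $J_\varnothing^\infty=C_c^\infty(G)$. Dixmier and Malliavin \cite{DM} proved that every test function on a Lie group is a finite sum of convolutions. This was extended to groupoids in \cite{FrancisDM} and \cite{LV}, and then strengthened as follows.

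\begin{thm}[Theorems 1.13 and 1.15, \cite{Francis}]\label{francis}
For every $G$ and $Z$, the $\C$-algebra $J_Z^\infty$ is H-unital.
\end{thm}

The algebra $J=J_Z^\infty$ is an LF space, that is, an increasing union of Fr\'echet spaces. If $M$ is an LF bimodule, completed tensor products over $\C$ give a second complex $\widehat C(J;M)$ and a comparison map
\[
\kappa:C(J/\Bbbk;M)\longrightarrow\widehat C(J;M).
\]
Calculations such as those of \cite{CM} and \cite{PPT} concern the target of $\kappa$, whereas Theorem~\ref{francis} concerns its source. Crainic and Moerdijk showed that the completed bar complex of $C_c^\infty(G)$ is acyclic (Proposition~2, \cite{CM}). From this point of view, Theorem~\ref{francis} says that $\kappa$ is a quasi-isomorphism for one particular module. In this article we determine when it is a quasi-isomorphism for all coefficients.

Fix metrics on $B$ and on the Lie algebroid $AG$. Let $\sharp:AG\to TB$ be the anchor and put $\delta_Z=\min(1,\operatorname{dist}(\cdot,Z))$, with $\delta_\varnothing=1$.

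\begin{defn}
The pair $(G,Z)$ satisfies the \emph{\L ojasiewicz condition} if, for every compact $K\subseteq B$, there are $c>0$ and $N\geq1$ such that $\|\sharp_x\|\geq c\,\delta_Z(x)^N$ for all $x\in K$.
\end{defn}

\begin{ex}
For $Z=\varnothing$, the condition says that no orbit has dimension zero. If $G$ is real analytic, the \L ojasiewicz inequality shows that it holds exactly when $Z$ contains all orbits of dimension zero. For $Z=\{0\}\subseteq\R$, it holds for the transformation groupoid of the flow of $x\frac{d}{dx}$ and fails for that of $e^{-1/x^2}\frac{d}{dx}$.
\end{ex}

\begin{thm}\label{main}
Let $G$ be a Lie groupoid, $Z$ a closed, invariant subset of its unit space, and $J=J_Z^\infty$.
\begin{enumerate}
\item For every subfield $\Bbbk\subseteq\C$ and every left or right LF module $M$, the map $\kappa$ is a quasi-isomorphism. Both complexes are acyclic for the left modules $M=J\hot V$, where $V$ is any LF space.
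\item For $\Bbbk=\Q$, the map $\kappa$ is a quasi-isomorphism for every LF bimodule $M$ if and only if $(G,Z)$ satisfies the \L ojasiewicz condition.
\end{enumerate}
\end{thm}

Theorem~\ref{francis} is the case $\Bbbk=V=\C$ of (1). We deduce (1) from the following factorization theorem, in which $J^+=J\oplus\C$ is the unitization.

\begin{thm}\label{two}
For any $G$ and $Z$, and any bounded sequence $(a_i)$ in $J=J_Z^\infty$, there exist $f_0,f_1\in J$ and bounded sequences $(a_i^0),(a_i^1)$ in $J$ such that:
\begin{enumerate}
\item[\textup{(F1)}] $a_i=f_0*a_i^0+f_1*a_i^1$ for all $i$.
\item[\textup{(F2)}] If $(b_i)$ is absolutely summable in $J^+$ and $\sum_i a_i*b_i=0$, then $\sum_i a_i^r*b_i=0$ for $r=0,1$.
\end{enumerate}
One may take $\supp a_i^r\subseteq\supp a_i$. If the $a_i$ vanish off $t^{-1}(K)$, where $t$ is the target map and $K\subseteq B$ is compact, one may take $f_0,f_1\in C_c^\infty(W)$ for any open $W\subseteq G$ containing $K$.
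\end{thm}

The corresponding results of \cite{Francis} (Corollary~5.4 and Theorem~7.3) treat finite sets, and their proofs use $2^{\operatorname{rank}AG}$ terms for each member of a trivializing cover. Two terms cannot be reduced to one, since a test function on $\R^2$ need not be a single convolution \cite{DM}.

Part (2) of Theorem~\ref{main} identifies the discrete groups which occur in the excision sequences of \cite{Francis}. Hats denote the continuous theories, and $\Omega=\Omega^1_{\C/\Q}$ is the space of K\"ahler differentials.

\begin{cor}\label{HH}
Suppose $(G,Z)$ satisfies the \L ojasiewicz condition. Let $A=J_Z^\infty$ or, if $G$ is Hausdorff, let $A$ be an algebra of Whitney functions $J_Z^\infty/J_Y^\infty$ with $Y\supseteq Z$ closed and invariant. Then the natural maps
\[
HH_*(A/\Q)\to\widehat{HH}_*(A),\qquad HC_*(A/\Q)\to\widehat{HC}_*(A),\qquad HP_*(A/\Q)\to\widehat{HP}_*(A)
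\]
are isomorphisms, and
\begin{equation}\label{overC}
HH_n(A/\C)\cong\bigoplus_{j\geq0}\widehat{HH}_{n-2j}(A)\otimes_\C\Sym^j_\C\Omega.
\end{equation}
\end{cor}

\begin{ex}
Let $G$ be the pair groupoid of a manifold of positive dimension. It is Morita equivalent to a point, so $\widehat{HH}_*(C_c^\infty(G))$ is $\C$, in degree zero (Theorem~2, \cite{CM}). By \eqref{overC}, $HH_{2j}(C_c^\infty(G)/\C)\cong\Sym^j\Omega\neq0$ for every $j$. Thus discrete Hochschild homology is not invariant under Morita equivalence of Lie groupoids, and $\Q$ cannot be replaced by $\C$ in Theorem~\ref{main}(2).
\end{ex}

The following calculation illustrates how a complex of $\Q$-vector spaces can detect the topology of $\C$.

\begin{ex}\label{doubling}
Let $e$ be the projection of $\ell^2(\Z)$ onto the zeroth coordinate and let $\theta\in(0,1)$ be transcendental. Among finite matrices, the cycle $e\otimes_\Q\theta e$ represents $d\theta\neq0$. Now let $x$ and $a$ be diagonal operators which vanish in negative positions. In position $j\geq0$, let $x$ have entry $2^{-j}$ and let $a$ have the fractional part of $2^j\theta$. Shifting $x\otimes a$ one place gives
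\[
(1-e)x\otimes\big((1-e)a+p\big),
\]
where the diagonal projection $p$ records the binary digits of $\theta$. The shift is inner, and a projection commuting with the coefficient contributes nothing in homology. So $x\otimes a$ is homologous to $x\otimes a-e\otimes\theta e$, and $e\otimes\theta e$ becomes a boundary.
\end{ex}

\begin{rmk}
Several ingredients have earlier sources. Property (F2) adapts Wodzicki's criterion for H-unitality \cite{Wod}. The use of a flat function on $B$ to treat $J_Z^\infty$ follows \cite{Francis}. The wave equation method is that of \cite{CGT}, and it was applied to the factorization of analytic vectors in \cite{GKL}. Corti\~nas \cite{Cor} expresses the discrete homology of certain infinite matrix algebras as hyperhomology over the ring of finitely valued sequences, and exploits flatness over $\ell^\infty$. Section~\ref{sec:lattice} uses this framework; what we add is the identification of the resulting homology with a completed tensor product. Section~\ref{sec:mult} is a smooth analogue of the stability theorems for groupoid C*-algebras in \cite{HS} and \cite{DS}. The absence of zero-dimensional orbits is the hypothesis of \cite{DS}. For stable C*-algebras, discrete Hochschild homology vanishes altogether \cite{WodPNAS}.
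\end{rmk}

The article is arranged as follows. Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:two} proves Theorem~\ref{two} and Section~\ref{sec:bar} proves Theorem~\ref{main}(1). Sections~\ref{sec:lattice} and~\ref{sec:mult} supply the homological and geometric inputs to Theorem~\ref{main}(2), which is proved in Section~\ref{sec:comp}. Section~\ref{sec:HH} proves Corollary~\ref{HH}.

\section{LF spaces and smooth groupoid algebras}\label{sec:prelim}

\subsection{LF spaces}

An \textbf{LF space} is a complex vector space written as the union of an increasing sequence of Fr\'echet spaces, its \emph{steps}, with continuous inclusions. It is \emph{nuclear} if its steps are. A family is bounded, absolutely summable or rapidly decreasing if it is so in one step. A multilinear map is \emph{continuous} if it maps each product of steps continuously into a step. LF algebras and modules have continuous $\C$-bilinear products. The product $V\hot W$ is the direct limit of the completed projective tensor products of the steps. All factors of such a product, except possibly one, will be nuclear.

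We use the following standard facts about Fr\'echet spaces \cite{Gro}.
\begin{itemize}
\item Every element of $V_0\hot\cdots\hot V_n$ has the form $\sum_iv_i^0\otimes\cdots\otimes v_i^n$, with one prescribed factor absolutely summable and the others bounded.
\item If $V$ is nuclear, product functionals separate the points of $V\hot W$. In particular, the maps in the direct limit above are injective.
\item A short exact sequence of nuclear Fr\'echet spaces stays exact after applying $\hot\,W$.
\item Bounded subsets of a nuclear Fr\'echet space are relatively compact, so they lift to bounded sets along surjections of Fr\'echet spaces.
\end{itemize}

We also use a \emph{domination principle}. Given countably many nonnegative, rapidly decreasing sequences $c^{(p)}$, there is a positive, rapidly decreasing sequence $\varepsilon$ with $c^{(p)}=O(\varepsilon^L)$ for all $p$ and $L$. Indeed, add up the roots $(c^{(p)})^{1/L}$ and one positive, rapidly decreasing sequence, with sufficiently small weights. The same holds for sequences that decay faster than every exponential.

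\begin{lemma}\label{basis}
Let $D$ be a bounded subset of a nuclear Fr\'echet space $V$. There exist a rapidly decreasing sequence $(e_m)_{m\geq0}$ in $V$ and continuous functionals $\xi_m$ such that $|\xi_m(v)|\leq1$ and $v=\sum_m\xi_m(v)e_m$ for all $v\in D$.
\end{lemma}

\begin{proof}
Let $p_1\leq p_2\leq\cdots$ be Hilbert seminorms defining the topology. Choose $c_k>0$ with $\|v\|^2\coloneqq\sum c_kp_k(v)^2\leq1$ on $D$. The vectors of finite norm form a Hilbert space $H$. The map from $H$ to the completion for $p_k$ factors through arbitrarily many Hilbert-Schmidt maps, so its singular values $\sigma_{k,1}\geq\sigma_{k,2}\geq\cdots$ decrease rapidly. The singular vectors $u_{k,l}$ with $\sigma_{k,l}\neq0$ together span a dense subspace of $H$. Each functional $\langle\cdot,u_{k,l}\rangle=\sigma_{k,l}^{-2}\langle\cdot,u_{k,l}\rangle_{p_k}$ extends continuously to $V$.

Apply the Gram-Schmidt process to these vectors in order of increasing $\max(k,l)$. This gives an orthonormal basis $(e_m)$, which we pad with zeros if it is finite. Put $\xi_m=\langle\cdot,e_m\rangle$. If $k\leq l$ and $m\geq l^2$, then $e_m$ is orthogonal to $u_{k,1},\ldots,u_{k,l}$, so $p_k(e_m)\leq\sigma_{k,l}$.
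\end{proof}

\subsection{Smooth groupoid algebras}

Our conventions are those of \cite{Francis}. Manifolds are second countable. The unit space $B$, and hence each source fiber $G_x=s^{-1}(x)$, is Hausdorff. For a right Haar system $\lambda$, convolution is given by
\begin{equation}\label{conv}
(a*b)(\gamma_0)=\int_{G_{t(\gamma_0)}}a(\gamma^{-1})\,b(\gamma\gamma_0)\,d\lambda(\gamma).
\end{equation}
Functions $\rho\in C^\infty(B)$ act by $\rho a=(\rho\circ t)a$ and $a\rho=(\rho\circ s)a$.

A \textbf{piece} is a smooth function with compact support in a chart of $G$ which vanishes to infinite order on $G_Z=s^{-1}(Z)=t^{-1}(Z)$. By definition, $J=J_Z^\infty$ is the span of the pieces, extended by zero. Given finitely many compact subsets $C_\alpha$ of charts, the sums of pieces supported in the $C_\alpha$ form a nuclear Fr\'echet space in the quotient topology. These spaces are the steps of $J$. Partitions of unity within charts show that any countable atlas supplies a cofinal sequence of them. In this way $J$ is a nuclear LF algebra. For Hausdorff $G$, we have $C_c^\infty(G)^{\hot n}=C_c^\infty(G^n)$, as in \cite{CM}.

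Elements of $J$ restrict to test functions on each $G_x$. The map $a\mapsto a^\vee$, where $a^\vee(\gamma)=a(\gamma^{-1})$, is an anti-automorphism, so statements about left modules have right-handed versions. Since $(\bar a^\vee*a)(x)=\int_{G_x}|a|^2\,d\lambda$, both annihilators of $J$ are zero. Finally, $t$ is a submersion, so Taylor's theorem gives
\begin{equation}\label{taylor}
|\partial^\beta f(\gamma)|\leq C_{\beta,L}\,\|f\|_{C^{|\beta|+L}}\,\delta_Z(t\gamma)^L
\end{equation}
for all $\beta$ and $L$ and all pieces $f$ supported in a fixed compact subset of a chart.

\section{Factorization with two terms}\label{sec:two}

In this section, we prove Theorem~\ref{two}. The following lemma is applied only once, to the time variable of a wave equation.

\begin{lemma}[2.5 Lemme and 2.6 Remarque, \cite{DM}]\label{DMlemma}
Given $\varepsilon>0$ and positive numbers $(\beta_n)_{n\geq1}$, there exist $u_0,u_1\in C_c^\infty(-\varepsilon,\varepsilon)$ and scalars $(\alpha_n)_{n\geq0}$, with $|\alpha_n|\leq\beta_n$ for $n\geq1$, such that $u_0+\sum_n(-1)^n\alpha_nu_1^{(2n)}$ converges to the Dirac mass at $0$ in $\mathcal E'(\R)$.
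\end{lemma}

The metric on $AG$ gives right-invariant metrics on the source fibers. Let $\Delta=d^*d$ be the fiberwise Laplacian, with the adjoint taken with respect to $\lambda$. It maps each step of $J$ continuously to itself and satisfies $\Delta(a*b)=(\Delta a)*b$.

\begin{lemma}\label{wave}
Let $K\subseteq B$ be compact, let $W\supseteq K$ be open in $G$, and let $\beta_n>0$. There exist $g_0,g_1\in C_c^\infty(W)$ and scalars $\alpha_n$, with $|\alpha_n|\leq\beta_n$ for $n\geq1$, such that
\[
a=g_0*a+\sum_{n\geq0}\alpha_n\,g_1*\Delta^na
\]
pointwise, for every $a\in C_c^\infty(G)$ vanishing off $t^{-1}(K)$.
\end{lemma}

\begin{proof}
If $AG$ has rank zero, then $B$ is open in $G$, and we take $g_1=0$ and a suitable $g_0\in C_c^\infty(B\cap W)$. Otherwise, choose a neighbourhood $O$ of $K$ in $B$ and $\varepsilon>0$ such that the fiberwise exponential map identifies the bundle of $3\varepsilon$-balls in $AG|_O$ with an open subset of $W\cap W^{-1}$. Compactify the fibers of $AG|_O$ to spheres, and extend the metrics and measures from the $2\varepsilon$-balls, smoothly in $x\in O$. This gives a smooth family of nonnegative, self-adjoint elliptic operators $\Delta_x$ on closed manifolds. For $u\in C_c^\infty(-\varepsilon,\varepsilon)$, put
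\[
k_{u,x}=\int u(\tau)\cos(\tau\sqrt{\Delta_x})\,\delta_x\,d\tau,
\]
where $\delta_x$ is the Dirac mass at the unit $x$. By finite propagation speed \cite{CGT}, $k_{u,x}$ is supported in the $\varepsilon$-ball.

Trivialize the sphere bundle locally, differentiate the wave equation in $x$, and apply the energy estimates. This shows that $x\mapsto k_{u,x}$ is $C^p$ with values in a Sobolev space $H^{-N_p}$, where $N_p$ does not depend on $u$. We also have
\[
k_{u,x}=(1+\Delta_x)^{-l}\,k_{(1-\partial_\tau^2)^lu,\,x},
\]
and $(1+\Delta_x)^{-l}:H^{-N_p}\to H^{2l-N_p}$ depends smoothly on $x$. Since $p$ and $l$ are arbitrary, the $k_{u,x}$ form a jointly smooth function $k_u$.

Take $u_0,u_1,\alpha_n$ from Lemma~\ref{DMlemma}. For a smooth function $\varphi$ on the sphere over $x$, pair the series of that lemma with $\tau\mapsto(\cos(\tau\sqrt{\Delta_x})\varphi)(x)$. The result is
\[
\varphi(x)=\int k_{u_0,x}\,\varphi\,d\lambda+\sum_n\alpha_n\int k_{u_1,x}\,\Delta^n\varphi\,d\lambda.
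\]
Only the $\varepsilon$-ball is involved, so this holds for all $\varphi\in C^\infty(G_x)$. Choose $\chi\in C_c^\infty(O)$ equal to $1$ on $K$ and put $g_r=\chi k_{u_r}^\vee$. The lemma follows from \eqref{conv} on taking $x=t(\gamma_0)$ and $\varphi(\gamma)=a(\gamma\gamma_0)$.
\end{proof}

The next lemma is a version for bounded sets of the division results in \cite{Voigt} and Section~6 of \cite{Francis}.

\begin{lemma}\label{divide}
If $D\subseteq J$ is bounded, there exist a bounded set $D'\subseteq J$ and $\rho\in C^\infty(B)$, positive off $Z$ and vanishing to infinite order on $Z$, such that $D\subseteq\rho D'$.
\end{lemma}

\begin{proof}
Lift $D$ to bounded sets of pieces, all vanishing off $t^{-1}(K)$ with $K$ compact. Let $c_{p,n}$ be the supremum of their derivatives of order at most $p$ on $\{\delta_Z\circ t\leq2^{1-n}\}$. By \eqref{taylor}, it decays faster than every exponential in $n$. Choose $\varepsilon_n>0$ with the same decay and with $c_{p,n}=O(\varepsilon_n^L)$ for all $p,L$.

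Mollifying in charts gives functions $\theta_n\geq0$, with supports in a fixed compact set, which vanish near $Z$, equal $1$ on $K\cap\{\delta_Z\geq2^{-n}\}$, and satisfy $\|\theta_n\|_{C^p}=O(2^{np})$. Put $\rho=\rho_0+\sum\varepsilon_n\theta_n$, where $\rho_0$ is any smooth function that is flat on $Z$ and positive elsewhere. On $K\cap\{2^{-n}\leq\delta_Z\leq2^{1-n}\}$ we have $\rho\geq\varepsilon_n$. Over this set, the derivatives of order $p$ of $f/(\rho\circ t)$ are therefore $O(c_{p,n}\varepsilon_n^{-p-1})=O(\varepsilon_n)$, uniformly in our pieces $f$. So the quotients extend by zero to bounded sets of pieces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $p_1\leq p_2\leq\cdots$ define the topology of a step in which $(a_i)$ is bounded. Choose $\beta_n>0$ with $\beta_n\sup_ip_n(\Delta^na_i)\leq2^{-n}$ and apply Lemma~\ref{wave}. The sequences $c_i^0=a_i$ and $c_i^1=\sum_n\alpha_n\Delta^na_i$ are bounded in $J$, and $a_i=g_0*c_i^0+g_1*c_i^1$. By Lemma~\ref{divide}, $c_i^r=\rho a_i^r$ with $(a_i^r)$ bounded in $J$. Put $f_r=g_r\rho\in J$. This gives (F1) and the assertions about supports.

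Suppose $\sum_ia_i*b_i=0$. Then $\sum_i(\Delta^na_i)*b_i=0$ for each $n$. By absolute convergence, $\rho\sum_ia_i^r*b_i=\sum_ic_i^r*b_i=0$. Multiplication by $\rho$ is injective on $J$, so (F2) holds.
\end{proof}

\section{H-unitality with coefficients in a module}\label{sec:bar}

We say that a nuclear LF algebra has \textbf{bounded factorization} if each of its bounded sequences has a factorization satisfying (F1) and (F2).

\begin{lemma}\label{bar}
Suppose $A$ has bounded factorization and $V$ is an LF space. Then the bar complex of $A\hot V$ over any subfield $\Bbbk\subseteq\C$ is acyclic, and so is the completed bar complex.
\end{lemma}

\begin{proof}
Write a cycle as $z=\sum_ia_i\otimes w_i$ by separating the leftmost factor $A$. In the algebraic complex in positive degree, the sum is finite. Otherwise, take $(a_i)$ bounded and $(w_i)$ absolutely summable. Put $z^r=\sum_ia_i^r\otimes w_i$. By (F1),
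\[
d'\Big(\sum_rf_r\otimes z^r\Big)=z-\sum_rf_r\otimes d'z^r.
\]
It remains to show that $d'z^r=0$, and we may assume the degree is positive. Apply a functional to everything to the right of the leftmost factor $A$. We use $\Bbbk$-linear functionals if that tensor product is algebraic, and continuous functionals on a step if it is completed. These maps separate points. Each takes $d'z$ to $\sum a_ib_i$ and $d'z^r$ to $\sum a_i^rb_i$, for one and the same absolutely summable family $(b_i)$ in $A^+$. Now apply (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $D_*(M)$ be the homology of the mapping cone of $\kappa$. A short exact sequence of LF bimodules with a continuous linear splitting induces a long exact sequence in $D_*$.

By Theorem~\ref{two} and Lemma~\ref{bar}, both complexes are acyclic for the left module $J\hot V$. If $V$ carries the zero actions, the same lemma shows that both complexes have homology $V$, in degree zero. Hence $D_*(J^+\hot V)=0$. Any left LF module $M$ is a linearly split quotient of $J^+\hot M$. If $M'$ is the kernel, then $D_n(M)\cong D_{n-1}(M')$. Since $D_n=0$ for $n<0$, induction on $n$ gives $D_n(M)=0$ for all $M$. Right modules are treated symmetrically.
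\end{proof}

From now on, the ground field is $\Q$ unless indicated otherwise, and we write $C(A;M)$ for $C(A/\Q;M)$. We will need a standard lemma from \cite{Wod} and \cite{GG}.

\begin{lemma}\label{ideal}
Let $I$ be an ideal of an algebra $\Lambda$ and let $M$ be a $\Lambda$-bimodule whose bar complex $(I^{\otimes n}\otimes M,d')$ is acyclic. Then $C(I;M)\to C(\Lambda;M)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Filter $C(\Lambda;M)$ by the subcomplexes $F_p$ equal to $M\otimes\Lambda^{\otimes p}\otimes I^{\otimes(n-p)}$ in degrees $n\geq p$, and to everything in lower degrees. Then $F_0=C(I;M)$. Up to shift and sign, $F_{p+1}/F_p$ is the bar complex tensored with $\Lambda^{\otimes p}\otimes\Lambda/I$.
\end{proof}

\section{Completed tensor products as group homology}\label{sec:lattice}

In this section, we recover completed tensor products from algebraic ones. No groupoid is involved.

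Let $\Gamma=\bigcup_k\Z^k$ be the free abelian group on generators $\sigma_1,\sigma_2,\ldots$. For an LF space $V$, let $\ell^\infty(V)$ be the space of bounded functions $\Gamma\to V$. Let $\cS(V)$ be the space of functions which are supported in some $\Z^k$ and decrease rapidly there. Put
\[
\cD=\ell^\infty(\C),\qquad\cP=\{\text{functions }\Gamma\to\Q(i)\text{ with finite range}\},\qquad\cT=\cD/\cP.
\]
The group $\Gamma$ acts on all these spaces by translation, and diagonally on their tensor products.

\begin{propn}\label{key}
Let $V_0$ be an LF space and $V_1,\ldots,V_n$ nuclear LF spaces. Put
\[
N_\cP=\cS(V_0)\otimes_\cP\ell^\infty(V_1)\otimes_\cP\cdots\otimes_\cP\ell^\infty(V_n).
\]
Then $H_q(\Gamma;N_\cP)=0$ for $q>0$, and the map
\[
\Sigma:H_0(\Gamma;N_\cP)\to V_0\hot\cdots\hot V_n,\qquad x_0\otimes\cdots\otimes x_n\mapsto\sum_{g\in\Gamma}x_0(g)\otimes\cdots\otimes x_n(g)
\]
is an isomorphism.
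\end{propn}

We will use twice the following observation. Each $\sigma\in\Gamma$ acts trivially on $H_*(\Gamma;Q)$. Therefore, if $h:Q'\to Q$ is $\Z^k$-equivariant, then $(1-\sigma)h$ induces the zero map $H_*(\Z^k;Q')\to H_*(\Gamma;Q)$. The first lemma is the general form of Example~\ref{doubling}.

\begin{lemma}\label{torus}
Let $Q=\cS(V_0)\otimes_\cP\cT\otimes_\cP W_1\otimes_\cP\cdots\otimes_\cP W_l$, where $l\geq0$ and each $W_r$ is $\cT$ or a space $\ell^\infty(V)$. Then $H_q(\Gamma;Q)=0$ for all $q\geq0$.
\end{lemma}

\begin{proof}
Fix $k$. To $x\in\cS(V_0)$, $\theta\in\cD$ and a bounded function $w$ we associate functions supported in $\Z^k\times\N\subseteq\Z^{k+1}$ by
\[
x'(g,j)=2^{-j}x(g),\qquad\theta'(g,j)\equiv2^j\theta(g)\pmod{\Z[i]},\qquad w'(g,j)=w(g),
\]
where $\theta'$ is chosen to be bounded. A bounded $\Q(i)$-valued function with a common denominator has finite range. Hence the class of $\theta'$ in $\cT$ is independent of the choice, is additive in $\theta$, and vanishes if $\theta\in\cP$. Thus $\theta\mapsto\theta'$ is an additive, and so $\Q$-linear, endomorphism of $\cT$. The map $w\mapsto w'$ also descends to $\cT$.

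For $p\in\cP$, put $p'(g,j)=p(g)$. All three maps carry multiplication by $p$ to multiplication by $p'$; for the second it suffices to check this when $p$ is $\Z[i]$-valued. So
\[
h(x\otimes\theta\otimes w_1\otimes\cdots\otimes w_l)=x'\otimes\theta'\otimes w_1'\otimes\cdots\otimes w_l'
\]
defines a $\Z^k$-equivariant endomorphism of $Q$. Let $\sigma=\sigma_{k+1}$ and let $e\in\cP$ be the indicator function of $\Z^k\times\{j\geq1\}$. Then
\[
\sigma x'=2ex',\qquad2\sigma\theta'=e\theta'\ \text{ in }\cT,\qquad\sigma w'=ew'.
\]
Hence $\sigma h=eh$, and $(1-\sigma)h$ is multiplication by the indicator function $1_{\Z^k}$. It follows that $H_*(\Z^k;1_{\Z^k}Q)\to H_*(\Gamma;Q)$ is zero. Every class comes from such a group, since $Q=\bigcup_k1_{\Z^k}Q$.
\end{proof}

\begin{lemma}\label{pointwise}
Let $V,W$ be complex vector spaces and let $X\subseteq V^\Gamma$, $Y\subseteq W^\Gamma$ be $\cD$-submodules. Then $X\otimes_\cD Y\to(V\otimes_\C W)^\Gamma$ is injective. In particular, $Y$ is flat over $\cD$.
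\end{lemma}

\begin{proof}
Suppose $\sum_{l=1}^Lx_l\otimes y_l$ vanishes pointwise. Let $p(g)$ be the orthogonal projection of $\C^L$ onto $\{c:\sum c_lx_l(g)=0\}$. Its entries belong to $\cD$, and $\sum_lp_{lm}x_l=0$ and $y_l=\sum_mp_{lm}y_m$. Therefore $\sum_lx_l\otimes y_l=\sum_m(\sum_lp_{lm}x_l)\otimes y_m=0$. For flatness, take $X$ to be an ideal of $\cD$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Define $N_\cD$ like $N_\cP$, with tensor products over $\cD$. We first replace $N_\cP$ by $N_\cD$. For a $\cD$-module $X$, the normalized relative bar complex $X\otimes_\cP\cT^{\otimes_\cP\bullet}\otimes_\cP\cD$ is a resolution of $X$. If $Y$ is flat over $\cD$, then $X\otimes_\cP\cT^{\otimes_\cP\bullet}\otimes_\cP Y$ is consequently a resolution of $X\otimes_\cD Y$. By Lemma~\ref{pointwise}, we may iterate this with $Y=\ell^\infty(V_1),\ldots,\ell^\infty(V_n)$. We get an equivariant resolution of $N_\cD$ whose term of degree zero is $N_\cP$. Its other terms are direct sums of modules as in Lemma~\ref{torus}. Thus $H_*(\Gamma;N_\cP)\cong H_*(\Gamma;N_\cD)$.

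By Lemma~\ref{pointwise}, $N_\cD$ is the space of functions $\Gamma\to V_0\otimes_\C\cdots\otimes_\C V_n$ spanned by the pointwise products $x_0\otimes\cdots\otimes x_n$. Any class $c\in H_q(\Gamma;N_\cD)$ comes from a class $c'\in H_q(\Z^k;N')$, where $N'$ is spanned by the products such that $x_0$ is rapidly decreasing on $\Z^k$ in a fixed step $V_0'$, and each $x_r$ with $r\geq1$ takes values in a fixed bounded set $D_r\subseteq V_r$.

Apply Lemma~\ref{basis} to $D_r$ to get $e^r_m$ and $\xi^r_m$. Let $P^r_m=\xi_m^r(\cdot)e_m^r$ and $R_m^r=1-\sum_{l\leq m}P_l^r$ act on the $r$th tensor factor. For $x\in N'$, define functions supported in $\Z^k\times\N^r$ by
\begin{align*}
(u_rx)(g,m_1,\ldots,m_r)&=P^1_{m_1}\cdots P^{r-1}_{m_{r-1}}P^r_{m_r}\,x(g),\\
(h_rx)(g,m_1,\ldots,m_r)&=P^1_{m_1}\cdots P^{r-1}_{m_{r-1}}R^r_{m_r}\,x(g).
\end{align*}
Both $P_m^rv$ and $R_m^rv$ decrease rapidly in $m$, uniformly for $v\in D_r$. By the domination principle, this decay can be moved to the zeroth factor as a scalar. So $u_r$ and $h_r$ are $\Z^k$-equivariant maps $N'\to N_\cD$. With $u_0$ the inclusion, we have
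\[
(1-\sigma_{k+r})h_r=u_{r-1}-u_r,
\]
and hence $c=(u_n)_*c'$.

Let $E$ be the Fr\'echet space of bounded functions $\N^n\to V_0'$, and let $\cS(\Z^k,E)$ be the space of rapidly decreasing functions $\Z^k\to E$. The map $u_n$ factors equivariantly as $N'\xrightarrow{\alpha}\cS(\Z^k,E)\xrightarrow{\beta}N_\cD$, where
\[
(\alpha x)(g)_m=(1\otimes\xi^1_{m_1}\otimes\cdots\otimes\xi^n_{m_n})x(g),\qquad(\beta y)(g,m)=y(g)_m\otimes e^1_{m_1}\otimes\cdots\otimes e^n_{m_n}.
\]
Partial summation shows that
\[
0\to\cS(\Z^k,E)\xrightarrow{1-\sigma_k}\cS(\Z^k,E)\to\cS(\Z^{k-1},E)\to0
\]
is exact, the last map being the sum over the last coordinate. By induction, $H_*(\Z^k;\cS(\Z^k,E))$ is $E$, in degree zero, via summation. So $c=0$ if $q>0$. If $q=0$, the components of $\alpha_*c'\in E$ are obtained by applying $1\otimes\xi^1_{m_1}\otimes\cdots\otimes\xi^n_{m_n}$ to $\Sigma c$. Thus $\Sigma c=0$ implies $c=0$.

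For surjectivity, write a tensor as $\sum_iv_i^0\otimes\cdots\otimes v_i^n$ with $(v_i^0)$ absolutely summable and the other factors bounded. Expanding those factors by Lemma~\ref{basis} puts it in the form $\sum_my_m\otimes e^1_{m_1}\otimes\cdots\otimes e^n_{m_n}$ with $(y_m)$ bounded. This is $\Sigma\beta y$, with $k=0$.
\end{proof}

Let $\cK$ be the nuclear LF algebra of $\Gamma\times\Gamma$ matrices which are supported in some $\Z^k\times\Z^k$ and decrease rapidly there. Write $\cK V=\cK\hot V$ for the space of such matrices with entries in $V$, and let $\iota:V\to\cK V$ be the inclusion as the entry at the origin. For a nuclear LF algebra $A$, let $\Lambda(A)$ be the span of $\cK A$ and the matrices $\diag(x)g$, where $x\in\ell^\infty(A^+)$ and $g\in\Gamma$ is viewed as a permutation matrix. This is a unital algebra containing $\cK A$ as an ideal.

\begin{propn}\label{dies}
Let $A$ be a nuclear LF algebra, $M$ an LF bimodule and $z\in C(A;M)$ a cycle. If $\kappa z$ is a boundary, then $\iota z$ is a boundary in $C(\Lambda(A);\cK M)$.
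\end{propn}

\begin{proof}
Form the bisimplicial vector space of coinvariants
\[
X_{p,q}=\big(\Q[\Gamma^{p+1}]\otimes\cS(M)\otimes\ell^\infty(A^+)^{\otimes q}\big)_\Gamma,
\]
using the homogeneous bar resolution in $p$ and the Hochschild structure in $q$. Summation gives a map $X_{p,q}\to\widehat C_q(A^+;M)$.

The ring $\cP$ is a directed union of separable $\Q$-algebras $\Q(i)^l$. The bar resolution relative to a separable subalgebra is a projective bimodule resolution, so replacing the Hochschild tensor products over $\Q$ by those over $\cP$ does not change homology (see \cite{Loday}, Section~1.2, and \cite{Cor}). Proposition~\ref{key} now shows that summation is a quasi-isomorphism from the total complex of $X$ to $\widehat C(A^+;M)$. By the Eilenberg-Zilber theorem, the same is true for the diagonal of $X$.

Regard the factors of $z$ as functions supported at the origin, and take every group variable to be the identity. This gives a cycle $\tilde z$ of the diagonal which maps to $\kappa z$. Hence $\tilde z$ is a boundary. Writing $x_j$ for $\diag(x_j)$, the formula
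\[
(g_0,\ldots,g_q)\otimes x_0\otimes\cdots\otimes x_q\longmapsto g_q^{-1}x_0g_0\otimes g_0^{-1}x_1g_1\otimes\cdots\otimes g_{q-1}^{-1}x_qg_q
\]
is $\Gamma$-invariant and commutes with the faces. It defines a chain map from the diagonal to $C(\Lambda(A);\cK M)$ which takes $\tilde z$ to $\iota z$.
\end{proof}

\begin{lemma}\label{KA}
If $A$ has bounded factorization, so does $\cK A$.
\end{lemma}

\begin{proof}
By the domination principle, a bounded sequence of matrices $a_i$ has entries $\varepsilon_g^2\varepsilon_hc_{igh}$, where $\varepsilon$ is positive and rapidly decreasing on some $\Z^k$ and $(c_{igh})$ is bounded in $A$. Factor the latter family as $c_{igh}=\sum_rf_rc^r_{igh}$. The matrices $\diag(\varepsilon_gf_r)$ and $a_i^r=(\varepsilon_g\varepsilon_hc^r_{igh})$ satisfy (F1). Each entry of a relation $\sum a_ib_i=0$ is an absolutely summable relation among the $c_{igh}$, so (F2) holds too.
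\end{proof}

\section{Orthogonal families of multipliers}\label{sec:mult}

In this section, we construct the multipliers which will carry chains over $\cK J$ back to $J$. A \textbf{multiplier} of $J$ is a pair of continuous operators $a\mapsto Sa$ and $a\mapsto aS$ with $(aS)*b=a*(Sb)$. Since $J$ has zero annihilators, the multipliers form a unital algebra $\Mult(J)$ containing $J$ as an ideal.

A sequence of multipliers $(S_i)_{i\geq0}$ has \textbf{polynomial growth} if, for each step, there is a second step into which all $S_i$ map it from both sides, and each continuous seminorm $p$ on the second step satisfies
\[
p(S_ia)+p(aS_i)\leq(1+i)^Lp'(a)
\]
for some $L$ and some continuous seminorm $p'$ on the first.

\begin{propn}\label{mult}
Suppose $(G,Z)$ satisfies the \L ojasiewicz condition and let $\chi\in C_c^\infty(B)$. Then there are finitely many sequences of multipliers $(S_i^\alpha)_i$ and $(T_i^\alpha)_i$ of polynomial growth such that
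\[
\sum_\alpha T_i^\alpha S_j^\alpha=\delta_{ij}\,\chi\qquad\text{for all }i,j\geq0.
\]
\end{propn}

\begin{proof}
If $B$ has dimension zero or $AG$ has rank zero, the hypothesis forces $J=0$. The conclusion is additive in $\chi$, so we may assume $\chi$ is supported in a chart $\R^m$. Choose sections $X_l$ of $AG$, compactly supported in the chart, which form a frame over $\supp\chi$. The function $v(x)=\max_l|\sharp X_l(x)|$ is Lipschitz, and $v\geq c\,\delta_Z^N$ on $\supp\chi$. We will cover $\{v>0\}$ by flow boxes and compress each box into disjoint slabs.

\emph{The covering.} Let $\varepsilon>0$ be small and put $r=\varepsilon v$. Choose a maximal family of points $x_\nu\in\{r>0\}$ for which the balls $B(x_\nu,r_\nu/5)$ are disjoint, where $r_\nu=r(x_\nu)$. As $r$ has small Lipschitz constant, the usual Whitney argument applies. The balls $B(x_\nu,r_\nu/2)$ cover $\{r>0\}$, and $\sum r_\nu^m<\infty$. The indices split into finitely many classes $I_\alpha$, in each of which the balls $B(x_\nu,10r_\nu)$ are disjoint. There is a partition of unity $(\omega_\nu)$ on $\{r>0\}$ with $\supp\omega_\nu\subseteq B(x_\nu,r_\nu)$ and $\|\omega_\nu\|_{C^p}=O(r_\nu^{-p})$. Discard the indices with $\chi\omega_\nu=0$. For those that remain,
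\begin{equation}\label{close}
\delta_Z\leq Cr_\nu^{1/N}\quad\text{on }B(x_\nu,10r_\nu).
\end{equation}

\emph{The flow boxes.} For each $\nu$, choose $X$ among the $X_l$ with $|\sharp X(x_\nu)|=v(x_\nu)$. Define
\[
\phi_\nu(u,y)=e^{\varepsilon u\,\sharp X}(x_\nu+r_\nu y),\qquad|u|<3,\quad y\perp\sharp X(x_\nu),\quad|y|<3.
\]
In the coordinates $\xi=(x-x_\nu)/r_\nu$, the field $\varepsilon\,\sharp X$ becomes $\sharp X(x_\nu+r_\nu\xi)/v(x_\nu)$. On $\{|\xi|\leq10\}$, this differs from a constant unit vector by $O(\varepsilon)$ in each $C^p$ norm, uniformly in $\nu$. So, for one sufficiently small $\varepsilon$, each $\phi_\nu$ is a diffeomorphism onto an open set $O_\nu\subseteq B(x_\nu,10r_\nu)$, the image of $\{|u|,|y|<3/2\}$ contains $B(x_\nu,r_\nu)$, and $\|\phi_\nu^{-1}\|_{C^p}=O(r_\nu^{-p})$.

View $X$ as a right-invariant vector field on $G$. Each point of $t^{-1}(O_\nu)$ is uniquely $e^{\varepsilon uX}\eta$ with $|u|<3$ and $t(\eta)=\phi_\nu(0,y)$ for some $y$. We denote this point by $(u,\eta)$. On each source fiber, $\lambda$ is the product of $du$, a measure in $\eta$, and the Jacobian $w$ of $e^{\varepsilon uX}$ at $\eta$. By right-invariance, $w$ depends only on $(u,y)$. All derivatives of $w$ and $1/w$ in these variables are bounded uniformly in $\nu$.

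\emph{The operators.} Let $\psi_i$ be an affine map of $\R$ taking $[-2,2]$ onto $[\frac1{2i+2},\frac1{2i+1}]$. Fix a cutoff $\zeta(u,y)$, supported in $\{|u|,|y|<2\}$ and equal to $1$ on $\{|u|,|y|\leq3/2\}$. Define
\[
(T_{\nu i}a)(u,\eta)=\zeta(u,y)\,a(\psi_iu,\eta),\qquad(S_{\nu i}a)(u,\eta)=(\chi\omega_\nu a)(\psi_i^{-1}u,\eta),
\]
both extended by zero. The intervals $\psi_i[-2,2]$ are disjoint, so for $\mu,\nu$ in the same class,
\begin{equation}\label{orth}
T_{\mu i}S_{\nu j}=\delta_{\mu\nu}\delta_{ij}\,\chi\omega_\nu.
\end{equation}
Each operator has the form $(Ea)(u,\eta)=k(u,y)\,a(\psi u,\eta)$ with $\psi=\psi_i^{\pm1}$. It is right-invariant, and its transpose with respect to $\lambda$ is
\[
(E^ta)(u,\eta)=|\psi'|^{-1}w(u,y)^{-1}\,(kwa)(\psi^{-1}u,\eta),
\]
which has the same form. By \eqref{conv}, setting $aE=(E^ta^\vee)^\vee$ gives $(aE)*b=a*(Eb)$.

\emph{The estimates.} Each of these operators and their transposes can be written as
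\[
(Ea)(\gamma)=k(t\gamma)\,a(e^{\tau(t\gamma)X}\gamma).
\]
Here $k\in C_c^\infty(O_\nu)$, and on $\supp k$ we have $|\tau|\leq1$, while the derivatives of $k$ and $\tau$ of any given order are polynomially bounded in $(1+i)/r_\nu$.

Let $a$ be a piece supported in a fixed compact set. Multiply $(\tau,\gamma)\mapsto a(e^{\tau X}\gamma)$ by a cutoff in $\tau$ equal to $1$ near $[-1,1]$. A fixed partition of unity splits the result into finitely many functions $F\in C_c^\infty(\R\times U)$, with $U$ a chart of $G$. They have supports in fixed compact sets, are flat on $\R\times G_Z$, and satisfy $\|F\|_{C^p}=O(\|a\|_{C^p})$. Then $Ea$ is the sum of the pieces $k(t\gamma)F(\tau(t\gamma),\gamma)$. By the chain rule, \eqref{taylor} and \eqref{close}, their $C^p$ norms are at most
\[
C_{p,L}\Big(\frac{1+i}{r_\nu}\Big)^{N_p}r_\nu^{L/N}\,\|a\|_{C^{p+L}}
\]
for every $L$, with $N_p$ independent of $L$. For $L\geq N(N_p+m)$, this is summable over $\nu$.

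Consequently, $S_i^\alpha=\sum_{\nu\in I_\alpha}S_{\nu i}$ and $T_i^\alpha=\sum_{\nu\in I_\alpha}T_{\nu i}$ are multipliers of polynomial growth. Since $\{v=0\}\cap\supp\chi\subseteq Z$, we have $\sum_\nu\chi\omega_\nu a=\chi a$ for all $a\in J$. The result now follows from \eqref{orth}.
\end{proof}

\section{Comparison for arbitrary bimodules}\label{sec:comp}

In this section, we prove Theorem~\ref{main}(2).

\subsection{Sufficiency of the \L ojasiewicz condition}

\begin{lemma}\label{free}
Suppose $(G,Z)$ satisfies the \L ojasiewicz condition and $V$ is an LF space. Then $\kappa$ is a quasi-isomorphism for the bimodule $M=J\hot V\hot J$.
\end{lemma}

\begin{proof}
After a cyclic permutation of factors, $\widehat C_n(J;M)$ is $J^{\hot(n+2)}\hot V$ with differential $d'$. By Lemma~\ref{bar}, its homology lies in degree zero, where $\kappa$ is clearly surjective. So it suffices to prove that $\kappa$ is injective on homology.

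Let $z$ be a cycle such that $\kappa z$ is a boundary. By Proposition~\ref{dies}, $\iota z$ is a boundary in $C(\Lambda(J);\cK M)$. As a left module, $\cK M=\cK J\hot V\hot J$. Lemmas~\ref{KA}, \ref{bar} and~\ref{ideal} therefore give $\iota z=dw$ with $w\in C(\cK J;\cK M)$.

The chains $z$ and $w$ are finite sums of elementary tensors. Hence all matrices involved are supported in one $\Z^k\times\Z^k$, and some $\chi\in C_c^\infty(B)$ acts as the identity on both sides of every tensor factor. Enumerate $\Z^k$ by $\N$ in order of increasing length; this preserves rapid decay. Apply Proposition~\ref{mult}, and let $l$ be the number of indices $\alpha$. Let $S_i\in\Mat_l(\Mult(J))$ have first column $(S_i^\alpha)_\alpha$, and let $T_i$ have first row $(T_i^\alpha)_\alpha$, with all other entries zero. Identify $\Mult(J)$ and $M$ with the upper left corners of their matrix spaces. Then $T_iS_j=\delta_{ij}\chi$.

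For a rapidly decreasing matrix $x=(x_{ij})$ over $J$ or $M$, the series
\[
\Phi(x)=\sum_{i,j}S_ix_{ij}T_j
\]
converges in $\Mat_l(J)$ or $\Mat_l(M)$, by polynomial growth. Moreover, $\Phi(x)\Phi(y)=\Phi(x\chi y)$. Applying $\Phi$ to each tensor factor gives $\Phi\iota z=d\Phi w$ in $C(\Mat_l(\Mult(J));\Mat_l(M))$.

Put $S=S_0$ and $T=T_0$, so that $\Phi\iota(x)=SxT$. On chains whose factors are fixed by $\chi$ on both sides, the maps
\[
h_j(x_0\otimes\cdots\otimes x_n)=x_0T\otimes Sx_1T\otimes\cdots\otimes Sx_jT\otimes S\otimes x_{j+1}\otimes\cdots\otimes x_n,\qquad0\leq j\leq n,
\]
form a presimplicial homotopy from the corner inclusion to $\Phi\iota$. Thus $z$ is a boundary in this matrix complex. The generalized trace (\cite{Loday}, Section~1.2) shows that $z$ is a boundary in $C(\Mult(J);M)$. By Lemmas~\ref{bar} and~\ref{ideal}, it is a boundary in $C(J;M)$.
\end{proof}

\begin{propn}
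If $(G,Z)$ satisfies the \L ojasiewicz condition, then $\kappa$ is a quasi-isomorphism for every LF bimodule.
\end{propn}

\begin{proof}
The bimodule $J^+\hot V\hot J^+$ has a linearly split filtration with quotients $J\hot V\hot J$, $J\hot V$, $V\hot J$ and $V$. The last three are one-sided modules. By Lemma~\ref{free} and Theorem~\ref{main}(1), $D_*(J^+\hot V\hot J^+)=0$, in the notation of Section~\ref{sec:bar}. Every LF bimodule $M$ is a linearly split quotient of $J^+\hot M\hot J^+$. If $M'$ is the kernel, then $D_n(M)\cong D_{n-1}(M')$, and we conclude by induction on $n$.
\end{proof}

\subsection{Necessity of the \L ojasiewicz condition}

\begin{propn}
Let $E$ be the Banach space of bounded $C^1$ functions on $B$ with bounded gradient, made into a right $J$-module by
\[
(\varphi a)(x)=\int_{G_x}\varphi(t\gamma)\,a(\gamma)\,d\lambda(\gamma).
\]
If $(G,Z)$ does not satisfy the \L ojasiewicz condition, then $\kappa$ is not injective on $H_1$ for the bimodule $M=J\hot E$.
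\end{propn}

\begin{proof}
There are points $x_n$ in a compact set $K$ with
\[
\|\sharp_{x_n}\|<\varepsilon_n\coloneqq(\delta_Z(x_n)/2)^{n^2}.
\]
Fix a free ultrafilter on the indices $n$, to which ``almost all'' refers. Call a sequence $(v_n)$ in a normed space \emph{moderate} if, for every $\theta>0$, we have $\|v_n\|\leq\varepsilon_n^{-\theta}$ for almost all $n$. Call it \emph{negligible} if, for some $\theta>0$, we have $\|v_n\|\leq\varepsilon_n^{\theta}$ for almost all $n$. Moderate scalar sequences modulo negligible ones form a field $\mathbb F\supseteq\C$. The same construction applied to $E^*$ gives an $\mathbb F$-vector space $\mathbb V$ and a homomorphism $\pi:J\to\operatorname{End}_{\mathbb F}\mathbb V$. For $m\in M$, define
\[
\Theta(m):\mathbb V\to\mathbb V,\qquad(\mu_n)\mapsto\big(((1\otimes\mu_n)m)\cdot\ev_{x_n}\big),
\]
where $\ev_x\in E^*$ is evaluation at $x$. Then $\Theta(am)=\pi(a)\Theta(m)$ and $\Theta(ma)=\Theta(m)\pi(a)$.

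We first show that $\Theta(m)$ has finite rank. For $\gamma$ in a compact subset of a chart, the norms of $dt|_{\ker ds_\gamma}$ and $ds|_{\ker dt_\gamma}$ are comparable. Indeed, both are comparable to the sine of the largest principal angle between these two kernels, which have the same dimension. Differentiating $s(\gamma\eta^{-1})=t(\eta)$ at the unit $\eta=s(\gamma)$ shows that the second norm is comparable to $\|\sharp_{s(\gamma)}\|$.

The set $\{(1\otimes\mu)m:\|\mu\|\leq1\}$ is bounded in $J$. Lift it to bounded sets of pieces, supported in finitely many compact convex subsets $C_\alpha$ of charts in which $s$ is a projection. By the preceding paragraph, $t(C_\alpha\cap G_{x_n})$ lies within $O(\varepsilon_n)$ of a point $y_{n\alpha}$. So $((1\otimes\mu_n)m)\cdot\ev_{x_n}$ is a linear combination of the $\ev_{y_{n\alpha}}$ with coefficients $O(\|\mu_n\|)$, up to an error $O(\varepsilon_n\|\mu_n\|)$. The image of $\Theta(m)$ thus lies in the span of the finitely many classes $(\ev_{y_{n\alpha}})_n$.

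Next we find a nonzero trace. Choose bump functions $\rho_n\geq0$, with supports in a fixed compact set, which vanish near $Z$ and satisfy $\rho_n(x_n)=1$ and $\|\rho_n\|_{C^p}=O(\delta_Z(x_n)^{-p})$. Then $\rho=\sum_n(\delta_Z(x_n)/2)^n\rho_n$ is smooth and flat on $Z$, and $\rho(x_n)\geq\varepsilon_n^{1/n}$. Choose $f\in C_c^\infty(G)$ with $\int_{G_x}f\,d\lambda\geq1$ for $x\in K$. The integrals of $f\rho\in J$ over the fibers $G_{x_n}$ form a sequence which is not negligible. By Theorem~\ref{two}, the same is true for some product $b*a$ with $a,b\in J$. For $m_0=a\otimes1$, we get
\[
\tr(\Theta(m_0)\pi(b))=\Big(\int_{G_{x_n}}b*a\,d\lambda\Big)_n\neq0\quad\text{in }\mathbb F.
\]

Finally, choose a transcendental $\zeta\in\C$ and a derivation $\partial$ of $\mathbb F$ with $\partial\zeta=1$. Fix a basis of $\mathbb V$. Applying $\partial$ to matrix entries gives a derivation of the ring $\operatorname{End}_{\mathbb F}\mathbb V$. By the Leibniz rule, the $\Q$-linear map $m\otimes c\mapsto\tr(\Theta(m)\,\partial\pi(c))$ vanishes on the boundaries in $C_1(J;M)$. On the cycle
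\[
z=m_0\otimes\zeta b-\zeta m_0\otimes b
\]
it takes the value $\tr(\Theta(m_0)\pi(b))\neq0$. So $z$ is not a boundary, although $\kappa z=0$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Discrete Hochschild and cyclic homology}\label{sec:HH}

In this last section, we pass to Whitney functions and prove Corollary~\ref{HH}.

\begin{lemma}\label{whitney}
Suppose $G$ is Hausdorff, $(G,Z)$ satisfies the \L ojasiewicz condition, and $Y\supseteq Z$ is closed and invariant. Put $A=J_Z^\infty/J_Y^\infty$. Then $C(A;M)\to\widehat C(A;M)$ is a quasi-isomorphism for every LF bimodule $M$ over $A$.
\end{lemma}

\begin{proof}
Put $J=J_Z^\infty$ and $I=J_Y^\infty$. We use the excision argument of \cite{GG}. The surjection $C(J;M)\to C(A;M)$ is the direct limit of the quotient complexes with terms $M\otimes J^{\otimes(n-p)}\otimes A^{\otimes p}$, as $p$ increases. The kernel from stage $p$ to stage $p+1$ is a shift of $C(J;I\otimes A^{\otimes p}\otimes M)$, with the outer actions. By Lemmas~\ref{bar} and~\ref{ideal}, we may replace $J$ by $I$ in this complex. Since $MI=0$, the result is a bar complex, which is acyclic. So $C(J;M)\to C(A;M)$ is a quasi-isomorphism.

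As $G$ is Hausdorff, we may define the steps of $I$ and $J$ by supports. Then $0\to I\to J\to A\to0$ is a union of short exact sequences of nuclear Fr\'echet spaces, on which $\hot$ is exact. The argument above, including Lemma~\ref{ideal}, therefore applies to the completed complexes too. Now use Theorem~\ref{main}(2) for $J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{HH}]
The columns of the cyclic bicomplex are $(A^{\otimes(n+1)},d)$ and $(A^{\otimes(n+1)},-d')$. By Theorem~\ref{main} or Lemma~\ref{whitney}, completion is a quasi-isomorphism on each column. This gives the assertions about $HH$, $HC$ and $HP$ over $\Q$.

The algebra $A$ is H-unital over $\Q$ and over $\C$, by Theorem~\ref{main}(1) and, for the quotient, Corollary~3.4 of \cite{Wod}. Consider the simplicial commutative ring $R=C(\C/\Q;\C)$, augmented to $\C$. The simplicial $R$-module $X=C(A^+/\Q;A)$ is free in each degree, and
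\[
X\otimes_R\C=C(A^+/\C;A)
\]
computes $HH_*(A/\C)$. By Lemma~\ref{ideal}, normalization, and the first paragraph, the map $X\to\widehat X\coloneqq\widehat C(A^+;A)$ is an $R$-linear weak equivalence. Since $R$ acts on $\widehat X$ through $\C$,
\[
X\otimes_R\C\simeq\widehat X\otimes_R^{\mathbf L}\C\simeq\widehat X\otimes_\C(\C\otimes_R^{\mathbf L}\C).
\]
By the Hochschild-Kostant-Rosenberg theorem, $\pi_*R$ is the exterior algebra $\bigwedge_\C\Omega$. The K\"unneth spectral sequence for simplicial modules (\cite{Quillen}, II.6) reads
\[
E^2_{p,q}=\operatorname{Tor}_p^{\bigwedge\Omega}(\C,\C)_q\ \Longrightarrow\ \pi_{p+q}(\C\otimes_R^{\mathbf L}\C).
\]
By the Koszul resolution, $E^2_{p,p}\cong\Sym^p\Omega$ and all other terms vanish. The nonzero terms have even total degree, so the sequence degenerates. This proves \eqref{overC}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGT} J.~Cheeger, M.~Gromov, and M.~Taylor. Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. \emph{J. Differential Geom.}, 17, 1982.

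\bibitem{Cor} G.~Corti\~nas. Cyclic homology, tight crossed products, and small stabilizations. arXiv:1304.3508.

\bibitem{CM} M.~Crainic and I.~Moerdijk. Foliation groupoids and their cyclic homology. \emph{Adv. Math.}, 157, 2001. arXiv:math/0003119.

\bibitem{DS} C.~Debord and G.~Skandalis. Stability of Lie groupoid C*-algebras. arXiv:1503.03263.

\bibitem{DM} J.~Dixmier and P.~Malliavin. Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables. \emph{Bull. Sci. Math.}, 102, 1978.

\bibitem{FrancisDM} M.~D. Francis. A Dixmier-Malliavin theorem for Lie groupoids. arXiv:2009.13760.

\bibitem{Francis} M.~D. Francis. H-unitality of smooth groupoid algebras. arXiv:2307.00232.

\bibitem{GKL} H.~Gimperlein, B.~Kr\"otz, and C.~Lienau. Analytic factorization of Lie group representations. arXiv:0910.0177.

\bibitem{Gro} A.~Grothendieck. Produits tensoriels topologiques et espaces nucl\'eaires. \emph{Mem. Amer. Math. Soc.}, 16, 1955.

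\bibitem{GG} J.~A. Guccione and J.~J. Guccione. The theorem of excision for Hochschild and cyclic homology. \emph{J. Pure Appl. Algebra}, 106, 1996.

\bibitem{HS} M.~Hilsum and G.~Skandalis. Stabilit\'e des C*-alg\`ebres de feuilletages. \emph{Ann. Inst. Fourier}, 33, 1983.

\bibitem{LV} J.-M. Lescure and S.~Vassout. On evolution equations for Lie groupoids. arXiv:2010.00227.

\bibitem{Loday} J.-L. Loday. \emph{Cyclic Homology}. Springer, second edition, 1998.

\bibitem{PPT} M.~J. Pflaum, H.~B. Posthuma, and X.~Tang. On the Hochschild homology of convolution algebras of proper Lie groupoids. arXiv:2009.03216.

\bibitem{Quillen} D.~Quillen. \emph{Homotopical Algebra}. Lecture Notes in Mathematics 43. Springer, 1967.

\bibitem{Voigt} J.~Voigt. Factorization in some Fr\'echet algebras of differentiable functions. \emph{Studia Math.}, 77, 1984.

\bibitem{Wod} M.~Wodzicki. Excision in cyclic homology and in rational algebraic K-theory. \emph{Ann. of Math.}, 129, 1989.

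\bibitem{WodPNAS} M.~Wodzicki. Homological properties of rings of functional-analytic type. \emph{Proc. Natl. Acad. Sci. USA}, 87, 1990.

\end{thebibliography}

\end{document}
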